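\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\capac}{\mathrm{cap}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{A short proof of the splitting theorem for capillary graphs under Ricci lower bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colombo, Mari and Rigoli proved a splitting theorem for parabolic domains with non-negative Ricci curvature that carry a constant mean curvature graph with locally constant Dirichlet and Neumann data. We give a short, self-contained proof. The gradient bound is obtained from three integrations by parts, and the rigidity from an elementary Liouville lemma for vector fields. The argument also removes their alternative hypotheses on the boundary, and replaces their curvature bound outside the domain by a weaker volume condition.
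\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,\sigma)$ be a complete, connected Riemannian manifold of dimension $m\ge2$, with connection $D$ and inner product $(\,,\,)$. Let $\Omega\subset M$ be a connected open set with smooth boundary, exterior unit normal $\bar\eta$ and boundary components $\partial_j\Omega$, $1\le j\le j_0\le\infty$. A graph over $\Omega$ is called \emph{capillary} if it has constant mean curvature (CMC) and meets each wall $\R\times\partial_j\Omega$ at a constant height and a constant angle; see \cite{finn} for the physical background. Capillary graphs that are bounded from below correspond to solutions of
\begin{equation}\label{problem}
\begin{cases}
\diver\left(\dfrac{Du}{\sqrt{1+|Du|^2}}\right)=H & \text{on } \Omega,\\[0.3cm]
u=b_j,\quad \partial_{\bar\eta}u=c_j & \text{on } \partial_j\Omega,\\[0.1cm]
\inf_\Omega u>-\infty,
\end{cases}
\end{equation}
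where $H,b_j,c_j\in\R$. The model solutions depend on a single variable.

\begin{example}[\textbf{One-dimensional solutions}]
For $c\le0$, set
\begin{equation}\label{model}
u_{c,H}(t)=
\begin{cases}
-ct & \text{if } H=0,\\[0.1cm]
\dfrac1H\left(\dfrac{1}{\sqrt{1+c^2}}-\sqrt{1-\Big(Ht-\dfrac{c}{\sqrt{1+c^2}}\Big)^2}\,\right) & \text{if } H\neq0.
\end{cases}
\end{equation}
This function solves \eqref{problem} on a Riemannian product $(0,T)\times N$, for every $T\le\infty$ if $H=0$, and for $T$ small enough if $H\ne0$.
\end{example}

G.~Colombo, L.~Mari and M.~Rigoli \cite[Thm.~1.6]{cmr} found general conditions under which there are no other solutions. The purpose of this paper is to prove their theorem by simpler means.

\subsubsection*{Earlier work on the overdetermined problem}

Bounded Euclidean domains were treated by J.~Serrin \cite{serrin} with moving planes. For unbounded domains and semilinear equations, A.~Farina and E.~Valdinoci \cite{fv} used a geometric Poincar\'e inequality whose boundary terms cancel under overdetermined conditions. Their method was carried over to manifolds in \cite{fmv}, and to CMC graphs in \cite{cmr}. More recently, Y.~Lian and P.~Sicbaldi \cite{ls} studied planar domains with mean curvature depending on $u$, and Colombo, Farina, Magliaro, Mari and Rigoli \cite{cfmmr} obtained splitting theorems for such equations on manifolds. The results of \cite{cfmmr} also rest on a Poincar\'e inequality. They require nearly quadratic growth of volume or energy in place of parabolicity, and so are complementary to those of \cite{cmr}. We know of no proof of the full theorem of \cite{cmr} other than the original one.

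\subsubsection*{Statement of the results}

Throughout, $r$ is the distance in $M$ from a fixed origin and $B_R=\{r<R\}$.

\begin{definition}
A manifold $P$, with or without boundary, is \emph{parabolic} if for each compact $K\subset P$
\[
\capac_P(K):=\inf\Big\{\int_P|D\varphi|^2\,\di x \ :\ \varphi\in\lip_c(P),\ \varphi\ge1 \text{ on } K\Big\}=0.
\]
The functions $\varphi$ need not vanish on $\partial P$.
\end{definition}

\begin{theorem}\label{thm-split}
Let $M$ and $\Omega$ be as above. Assume that $\overline\Omega$ is parabolic and that
\begin{equation}\label{hyp}
\Ric\ge0\quad\text{on }\Omega,\qquad\quad \liminf_{R\to\infty}\frac{\log|\Omega\cap B_R|}{R^2}<\infty.
\end{equation}
Let $u\in C^2(\overline\Omega)$ solve \eqref{problem}, with $\sup_j|c_j|<\infty$ and $b_1\le b_j$ for all $j$. Suppose that $X$ is a bounded Killing field on $\overline\Omega$ such that
\begin{equation}\label{transv}
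c_j(X,\bar\eta)\ge0 \ \text{ on $\partial_j\Omega$ for all $j$},\qquad c_j(X,\bar\eta)\not\equiv0\ \text{ on $\partial_j\Omega$ for some $j$}.
\end{equation}
Then:
\begin{itemize}
\item[(i)] $\Omega$ is a Riemannian product $(0,T)\times N$, where $T\le\infty$ and $N$ is a complete parabolic manifold without boundary satisfying $\Ric_N\ge0$;
\item[(ii)] $(Du,X)>0$ on $\Omega$, and $(X,\partial_t)$ is a positive constant;
\item[(iii)] $\partial_1\Omega=\{0\}\times N$ and $u=b_1+u_{c_1,H}(t)$, where $c_1\le0$, with strict inequality if $H\le0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem-compare}
Theorem \ref{thm-split} contains \cite[Thm.~1.6]{cmr}. There, in place of the volume condition in \eqref{hyp}, it is assumed that $\Ric\ge-\kappa(1+r^2)$ on $M$ for some $\kappa>0$, and in addition that
\begin{equation}\label{extra}
u \text{ is constant on }\partial\Omega\qquad\text{or}\qquad\liminf_{R\to\infty}\frac{\log|\partial\Omega\cap B_R|}{R^2}<\infty .
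\end{equation}
By Bishop's inequality, $\Ric\ge-(m-1)k^2$ on $B_R$ implies $|B_R|\le C_mR^me^{(m-1)kR}$. Taking $(m-1)k^2=\kappa(1+R^2)$, we see that their curvature bound implies our volume condition. Hypothesis \eqref{extra} is not needed.
\end{remark}

The first step of the proof is a maximum principle for the gradient.

\begin{theorem}\label{thm-grad}
Let $\Omega$ be any non-empty open subset of $M$ satisfying \eqref{hyp}. If $u\in C^1(\overline\Omega)\cap C^2(\Omega)$ is bounded from below and its graph has constant mean curvature, then
\[
\sup_\Omega|Du|\le\sup_{\partial\Omega}|Du|,
\]
where the right-hand side is $0$ if $\partial\Omega=\emptyset$.
\end{theorem}

Under the assumptions recalled in Remark \ref{rem-compare}, this estimate is a case of \cite[Thm.~1.12]{cmr}, which extends the result of \cite{cmmr} for minimal graphs. Those papers also allow negative lower bounds for $\Ric$ on $\Omega$. That case plays no role in the splitting, and we do not treat it.

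\subsubsection*{Comparison with the original proof}

We keep the order of the steps in \cite{cmr}: gradient bound, monotonicity, local rigidity, global splitting. The simplifications are as follows.

\emph{The gradient bound.} In \cite{cmr}, a piece of the graph is embedded in an auxiliary complete manifold of controlled volume. This manifold is stochastically complete, so the Ahlfors--Khasminskii duality provides an exhaustion function, which is then used in Korevaar's method \cite{korevaar}. We use none of these constructions. We observe that
\[
F=(1+|Du|^2)^{-1/2}+\eps\log(1+u)
\]
is uniformly strictly superharmonic on the graph near its infimum, and we integrate against one explicit test function. This is a direct proof, in the case at hand, of the weak maximum principle under volume growth of Pigola, Rigoli and Setti \cite{prs}. The area bound that it requires takes two more test functions, both vanishing near $\partial\Omega$; this is why \eqref{extra} disappears. Combining the equation and the Jacobi inequality in integral form goes back to Bombieri, De Giorgi and Miranda \cite{bdgm}. For entire minimal graphs over manifolds with $\Ric\ge0$, integral methods have been used in \cite{cmr2,ding}.

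\emph{Monotonicity and local rigidity.} Both follow from the Liouville-type Lemma \ref{lem-liouville}, applied twice. It replaces the potential theory of weighted operators on manifolds with boundary and the geometric Poincar\'e inequality. Applying a Liouville theorem to a quotient is a known device \cite{bcn,ac}. What matters here is the choice of quotient: \cite{cmr} uses $|Du|/(Du,X)$, which may be singular on $\partial\Omega$ and calls for a regularization and Hopf's boundary lemma. Its reciprocal is bounded by $|X|$ and needs neither. The cancellation of the boundary term is that of \cite{fv} and \cite[Sec.~4.2]{cmr}, and we reprove it in \eqref{cancel}.

\emph{Global splitting.} As in \cite{fmv,cmr}, we follow the flow of $Du/|Du|$. We write down an explicit potential for this field and start the flow from the boundary. This makes the study of interior level sets unnecessary.

Besides basic Riemannian geometry, we use only two standard facts from \cite{gt}. First, $C^2$ solutions of the CMC equation are smooth in the interior. Second, the strong maximum principle: if $a$ is smooth and positive definite, a non-negative solution of $\diver(aDv)=0$ on a connected open set is either positive or identically zero.

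\section{Preliminaries}

Let $u$ solve the CMC equation on an open set $\Omega$ where $\Ric\ge0$. Set
\[
W=\sqrt{1+|Du|^2},\qquad \xi=\frac{Du}{W},\qquad a=\frac{\Id-\xi\otimes\xi}{W},\qquad L\phi=\diver(aD\phi).
\]
The equation reads $\diver\xi=H$, and $L$ is its linearization. The symmetric endomorphism $a$ satisfies
\[
aDu=W^{-3}Du,\qquad W^{-3}\Id\le a\le\Id,\qquad |aZ|^2\le(aZ,Z).
\]
Let $S$ be the Hessian of $u$, viewed as an endomorphism, and let $w=|Du|$. Where $w>0$, put $\nu=Du/w$ and $\Pi=\Id-\nu\otimes\nu$. Differentiating, we get
\begin{equation}\label{first}
D\xi=aS,\qquad DW=S\xi,\qquad Dw=S\nu,\qquad w\,D\nu=\Pi S.
\end{equation}
The next lemma collects the classical Jacobi and Bochner formulas in the form we need.

\begin{lemma}\label{lem-L}
If $X$ is a Killing field on $\Omega$ and $v=(Du,X)$, then $Lv=0$. Moreover,
\[
LW\ge\frac{H^2}{m}\quad\text{on }\Omega,\qquad\quad Lw\ge\frac{w}{W^3}|D\nu|^2\quad\text{on }\{w>0\}.
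\]
\end{lemma}

\begin{proof}
Since $DX$ is skew-symmetric, $Dv=SX-D_{Du}X$ and $aDv=D_X\xi-D_\xi X=[X,\xi]$. Hence $Lv=X(\diver\xi)-\xi(\diver X)=0$.

As $\diver\xi$ is constant, the Ricci identity gives, for every vector field $Z$,
\[
\diver(aSZ)=\diver(D_Z\xi)=\tr(D\xi\circ DZ)+\Ric(\xi,Z).
\]
The curvature term is non-negative for $Z=\xi$ and for $Z=\nu$. By \eqref{first}, these two choices yield
\begin{align*}
LW&\ge\tr(aSaS)=|a^{1/2}Sa^{1/2}|^2\ge\frac{(\tr aS)^2}{m}=\frac{H^2}{m},\\
w\,Lw&\ge\tr(aS\Pi S)=|\Pi Sa^{1/2}|^2\ge\frac{|\Pi S|^2}{W^3}=\frac{w^2}{W^3}|D\nu|^2.\qedhere
\end{align*}
\end{proof}

We identify the graph of $u$ with $\Omega$ endowed with the metric $g=\sigma+\di u\otimes\di u$. Its inner product, norm, gradient and Laplacian are denoted by $\langle\,,\,\rangle$, $\|\cdot\|$, $\nabla$ and $\Delta_g$. Then
\[
\di x_g=W\di x,\qquad \nabla\phi=WaD\phi,\qquad \|\nabla\phi\|\le|D\phi|,\qquad \Delta_g\phi=W^{-1}\diver(W\nabla\phi).
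\]
Let $\Theta=1/W\in(0,1]$. Since $W\nabla u=\xi$ and $W\nabla\Theta=-aDW$, we have
\begin{equation}\label{graph}
\nabla u=\Theta\xi,\qquad\|\nabla u\|^2=1-\Theta^2,\qquad \Delta_gu=H\Theta,\qquad \Delta_g\Theta\le-\frac{H^2}{m}\Theta .
\end{equation}

\section{A global gradient bound for CMC graphs}

Here we prove Theorem \ref{thm-grad}. After adding a constant, we may assume $u\ge0$. In this section, integrals are taken with respect to $\di x_g$, over $\Omega$ unless otherwise indicated, and $|E|_g=\int_E\di x_g$.

\subsection{An area estimate}

\begin{lemma}\label{lem-area}
Suppose that $\Theta>\theta$ on $\partial\Omega$, for some $\theta\in(0,1)$. Then there is $C=C(\theta,H)$ such that
\[
\big|\{r+u\le R-1\}\big|_g\le CR^3|\Omega\cap B_R|\qquad\text{for all }R\ge1.
\]
\end{lemma}

\begin{proof}
Consider the functions
\[
\varphi=(R-r-u)_+,\qquad G=(\theta-\Theta)_+,\qquad\chi=(\theta^2-\Theta^2)_+,
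\]
and the finite quantities
\[
I=\int\varphi^2,\qquad J=\int\varphi^4\|\nabla G\|^2,\qquad V=|\Omega\cap B_R|=\int_{\Omega\cap B_R}\Theta .
\]
Note that $\varphi\le R$, $\|\nabla\varphi\|\le2$ and $\nabla\chi=2\Theta\nabla G$. Both $G\varphi^4$ and $\chi\varphi^3$ are supported in $\{\Theta\le\theta,\ r\le R\}$, which is a compact subset of $\Omega$.

Testing $\Delta_g\Theta\le0$ with $G\varphi^4$ gives
\[
J\le-4\int G\varphi^3\langle\nabla G,\nabla\varphi\rangle\le8\sqrt{IJ},
\]
so $\sqrt J\le8\sqrt I$. Testing $\Delta_gu=H\Theta$ with $\chi\varphi^3$ gives
\[
-3\int\chi\varphi^2\langle\nabla u,\nabla\varphi\rangle
=H\int\Theta\chi\varphi^3+2\int\Theta\varphi^3\langle\nabla u,\nabla G\rangle
\le|H|R^3V+2R\sqrt{VJ}.
\]
By \eqref{graph}, almost everywhere on $\{\varphi>0\}$ we have
\[
-\chi\langle\nabla u,\nabla\varphi\rangle=\chi\big(1-\Theta^2+\Theta(\xi,Dr)\big)\ge\chi-2\Theta\ge\theta^2-3\Theta.
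\]
Therefore
\[
3\theta^2I\le(9+|H|)R^3V+16R\sqrt{VI},
\]
and Young's inequality gives $I\le CR^3V$. Since $\varphi\ge1$ on $\{r+u\le R-1\}$, the lemma follows.
\end{proof}

\subsection{Proof of the gradient bound}

\begin{proof}[Proof of Theorem \ref{thm-grad}]
If the estimate fails, there is $\theta\in(0,1)$ such that $\Theta>\theta$ on $\partial\Omega$ and $\inf_\Omega\Theta<\theta$. Choose $\eps>0$ so small that $\eps H\le H^2/m$ and that
\[
F=\Theta+\eps\log(1+u)\qquad\text{satisfies}\qquad F_*:=\inf_\Omega F<\theta .
\]
On $\{F<\theta\}$ we have $\Theta<\theta$ and $1+u<\Lambda:=e^{1/\eps}$. Hence, by \eqref{graph},
\begin{equation}\label{super}
\Delta_gF\le\Big(\frac{\eps H}{1+u}-\frac{H^2}{m}\Big)\Theta-\eps\frac{1-\Theta^2}{(1+u)^2}
\le-\delta\qquad\text{on }\{F<\theta\},
\end{equation}
where $\delta=\eps(1-\theta^2)/\Lambda^2>0$.

Fix $\tau\in(0,\theta-F_*)$. For $R\ge1$, set
\[
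\psi=\Big(F_*+\tau-F-\frac{\tau r}{R}\Big)_+,\qquad E=\{\psi>0\},\qquad \lambda=\frac{2\delta R^2}{\tau^2}.
\]
Then $E\subset\{F<\theta\}\cap B_R$, so $\psi$ has compact support in $\Omega$. Almost everywhere on $E$,
\[
\langle\nabla F,\nabla\psi\rangle\le-\|\nabla F\|^2+\frac\tau R\|\nabla F\|\le\frac{\tau^2}{4R^2}=\frac{\delta}{2\lambda}.
\]
Testing \eqref{super} with $e^{\lambda\psi}-1$, we obtain
\[
\delta\int_E(e^{\lambda\psi}-1)\le\lambda\int_Ee^{\lambda\psi}\langle\nabla F,\nabla\psi\rangle\le\frac\delta2\int_Ee^{\lambda\psi},
\]
that is, $\int_Ee^{\lambda\psi}\le2|E|_g$.

Let $U\Subset\Omega$ be a ball on which $F<F_*+\tau/4$. For all large $R$ we have $\psi\ge\tau/2$ on $U$. Also, $r+u\le R+\Lambda-1$ on $E$. Lemma \ref{lem-area} therefore gives
\[
|U|_g\,e^{\delta R^2/\tau}\le2|E|_g\le2C(R+\Lambda)^3|\Omega\cap B_{R+\Lambda}|.
\]
It follows that the lower limit in \eqref{hyp} is at least $\delta/\tau$. As $\delta$ does not depend on $\tau$, letting $\tau\to0$ contradicts \eqref{hyp}.
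\end{proof}

\section{The splitting}

From now on, the hypotheses of Theorem \ref{thm-split} are in force and integrals refer to $\di x$.

\subsection{Monotonicity and local rigidity}

\begin{proposition}\label{prop-parallel}
The function $v=(Du,X)$ is positive on $\Omega$, the field $\nu=Du/|Du|$ is parallel, and $(\nu,X)$ is a positive constant.
\end{proposition}

We deduce the proposition from the following standard consequence of parabolicity; compare the global divergence theorems in \cite{ips}.

\begin{lemma}\label{lem-liouville}
Let $Y$ be a vector field, continuous on $\overline\Omega$ and $C^1$ on $\Omega$. If
\[
|Y|^2\le C\diver Y\quad\text{on }\Omega,\qquad\quad (Y,\bar\eta)=0\quad\text{on }\partial\Omega
\]
for some constant $C>0$, then $Y\equiv0$.
\end{lemma}

\begin{proof}
Let $\varphi\in\lip_c(\overline\Omega)$. Apply the divergence theorem to $\varphi^2Y$ on $\{x\in\Omega:\dist(x,\partial\Omega)>s\}$ and let $s\to0$. The boundary flux tends to zero, so
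\[
\int_\Omega\varphi^2|Y|^2\le-2C\int_\Omega\varphi\,(Y,D\varphi).
\]
By the Cauchy--Schwarz inequality, $\int_\Omega\varphi^2|Y|^2\le4C^2\int_\Omega|D\varphi|^2$. Hence $\int_K|Y|^2\le4C^2\capac_{\overline\Omega}(K)=0$ for every compact $K\subset\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-parallel}]
On $\partial_j\Omega$ we have $Du=c_j\bar\eta$. By Theorem \ref{thm-grad}, $w=|Du|$ is bounded, and hence so is $v$. By \eqref{transv}, $v\ge0$ and $v\not\equiv0$ on $\partial\Omega$.

Let $v_-=\max\{-v,0\}$. The field $Y_0=-v_-^3\,aDv$ vanishes on $\partial\Omega$. Since $Lv=0$,
\[
\diver Y_0=3v_-^2(aDv,Dv),\qquad |Y_0|^2\le v_-^4\diver Y_0 .
\]
Lemma \ref{lem-liouville} gives $Y_0\equiv0$. Thus $v_-^4$ is constant, and it vanishes on $\partial\Omega$. So $v\ge0$, and $v>0$ on $\Omega$ by the strong maximum principle. In particular, $w>0$ on $\Omega$.

Now set $\zeta=v/w=(\nu,X)>0$ and
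\begin{equation}\label{Y}
Y=e^{-\zeta}\big(v\,aDw-w\,aDv\big)=-e^{-\zeta}w^2aD\zeta .
\end{equation}
Since $a$ is symmetric and $Lv=0$,
\begin{equation}\label{divY}
\diver Y=e^{-\zeta}\big(v\,Lw+w^2(aD\zeta,D\zeta)\big).
\end{equation}
As $v\,Lw\ge0$ by Lemma \ref{lem-L}, we get $|Y|^2\le(\sup w^2)\diver Y$.

We check the boundary condition on each $\partial_j\Omega$. If $c_j=0$, then $v$ and $w$ vanish on $\partial_j\Omega$, while $|Dv|$ and $|Dw|\le|S|$ are locally bounded up to the boundary. By the first expression in \eqref{Y}, $Y$ extends continuously by zero. If $c_j\ne0$, then $\nu$ and $\zeta$ are $C^1$ up to $\partial_j\Omega$, where $\nu=\pm\bar\eta$. Since $w$ is constant along $\partial_j\Omega$, \eqref{first} gives $wD_\nu\nu=\Pi Dw=0$ there. Since $X$ is Killing, it follows that
\begin{equation}\label{cancel}
W^3(aD\zeta,\nu)=\nu(\zeta)=(D_\nu\nu,X)+(\nu,D_\nu X)=0\qquad\text{on }\partial_j\Omega .
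\end{equation}
In both cases $(Y,\bar\eta)=0$.

By Lemma \ref{lem-liouville}, $Y\equiv0$. Thus $\zeta$ is constant, and \eqref{divY} gives $Lw=0$. Lemma \ref{lem-L} then shows that $D\nu=0$.
\end{proof}

\subsection{The product structure}

\begin{proof}[Proof of Theorem \ref{thm-split}]
\emph{A potential for $\nu$.} By Proposition \ref{prop-parallel} and \eqref{first}, $\Pi S=0$. Being symmetric, $S$ is a multiple of $\nu\otimes\nu$ at each point. So is $D\xi=aS$, whose trace is $H$. Since $\xi=|\xi|\nu$, this means that
\begin{equation}\label{ode}
D|\xi|=H\nu .
\end{equation}
If $H\ne0$, set $t=|\xi|/H$. If $H=0$, then $w$ is a positive constant, and we set $t=u/w$. In both cases $Dt=\nu$, and $t$ is continuous on $\overline\Omega$, bounded from below and constant on each $\partial_j\Omega$.

Parallel transport along the curves normal to the boundary extends $\nu$ smoothly to $\overline\Omega$. Hence $t\in C^\infty(\overline\Omega)$, and $\nu=\pm\bar\eta$ on every boundary component, including those with $c_j=0$. Extend $\nu$ to a bounded smooth field on $M$. Its flow $\Phi_s$ is defined for all $s\in\R$ and is transverse to $\partial\Omega$.

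\smallskip
\emph{The flow lines.} Inside $\Omega$, the function $t$ increases at unit rate along the flow. Since $t$ is bounded from below, the backward orbit of each $x\in\Omega$ reaches a first boundary point $p(x)$. By transversality $p$ is continuous, so $p(\Omega)$ lies in a single component $N$ of $\partial\Omega$. On $N$ we have $\nu=-\bar\eta$, and after adding a constant to $t$ we may assume that $t=0$ there.

For $y\in N$, let $T(y)\in(0,\infty]$ be the first positive time at which the orbit of $y$ meets $\partial\Omega$. When finite, $T(y)$ is the value of $t$ at the exit point. By transversality, nearby orbits then exit through the same component, so $T$ is constant near every point where it is finite. If $y_n\to y$ and $T(y_n)=T_0<\infty$, then $\Phi_{T_0}(y)\in\partial\Omega$; thus $T(y)$ is finite, and therefore equal to $T_0$. Each set $\{T=T_0\}$ with $T_0<\infty$ is thus open and closed in $N$, and $T$ is constant.

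Consequently, $(s,y)\mapsto\Phi_s(y)$ is a bijection from $(0,T)\times N$ onto $\Omega$, with inverse $(t,p)$. It is an isometry for the product metric, because $\nu$ is a parallel unit field normal to $N$.

\smallskip
\emph{The conclusions.} The manifold $N$ has no boundary and is closed in $M$, hence complete. The product structure gives $\Ric_N\ge0$. Let $K\subset N$ be compact and $0<\ell<T$. If $\varphi\in\lip_c(\overline\Omega)$ and $\varphi\ge1$ on $[0,\ell]\times K$, then each $\varphi(s,\cdot)$ with $0\le s\le\ell$ is admissible for $\capac_N(K)$. Integrating in $s$, we find
\[
\ell\,\capac_N(K)\le\capac_{\overline\Omega}\big([0,\ell]\times K\big)=0 .
\]
This proves (i). Since $\partial_t=\nu$, (ii) is contained in Proposition \ref{prop-parallel}.

Every boundary point outside $N$ is the exit point of an orbit starting on $N$, and $u$ increases strictly along that orbit. As $b_1$ is the least boundary value, $N=\partial_1\Omega$. In particular $c_1=-w|_N\le0$. By \eqref{ode},
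\[
\frac{\partial_tu}{\sqrt{1+(\partial_tu)^2}}=|\xi|=Ht-\frac{c_1}{\sqrt{1+c_1^2}}\qquad\text{on }(0,T)\times N.
\]
The left-hand side is positive, which forces $c_1<0$ if $H\le0$. Solving for $\partial_tu$ and integrating from $t=0$ gives $u=b_1+u_{c_1,H}(t)$, with $u_{c_1,H}$ as in \eqref{model}. This proves (iii).
\end{proof}

\end{document}
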